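\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Pol}{\mathbf{Pol}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\wt}{\bar\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An Elementary Proof of the Eckmann--Hairer Estimate\\ for Hypoelliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
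\maketitle

\begin{abstract}
We consider H\"ormander operators $K=\sum_{i=1}^m X_i^TX_i+X_0+f$ on $\R^n$ whose coefficients may grow polynomially. Eckmann and Hairer proved for them the weighted Sobolev estimate $\|u\|_{\delta,\delta}\le C(\|u\|_{0,\eps}+\|(K+iy)u\|)$, uniformly in $y\in\R$. We give a short proof under the same hypotheses. It uses no pseudodifferential calculus, no flows and no partition of unity. The function $u$ is regularized once with the resolvent of the Laplacian. After that, a single integration-by-parts identity controls every bracket, including those with the drift $X_0$. We also simplify the proof that the spectrum of $K$ lies in a cusp.
\end{abstract}

\section{Introduction}

In \cite{EH03}, Eckmann and Hairer investigated the spectrum of operators
\begin{equation}\label{e:K}
K=\sum_{i=1}^m X_i^TX_i+X_0+f
\end{equation}
on $L^2(\R^n)$, where $^T$ is the formal adjoint and the vector fields $X_j$ satisfy a polynomial version of H\"ormander's bracket condition. They were motivated by chains of oscillators coupled to heat baths \cite{EH00} and by the work of H\'erau and Nier \cite{HN04} on the Fokker--Planck operator. Their main result is a global subelliptic estimate, Theorem~\ref{theo:glob} below. For m-accretive operators with some confinement, it implies that the spectrum is discrete and lies in a cusp (Theorem~\ref{theo:cusp}).

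Their proof is a weighted version of the method of Kohn \cite{Ko73} and Ole\u{\i}nik and Radkevi\v{c} \cite{OR73}, for which see \cite[Sect.~22.2]{Ho85} and \cite[Chap.~2]{HN05}. Later uniform estimates, such as those of \cite[App.~B]{CHT21} and \cite[App.~A]{HH25}, take the same route. In that method each bracket is estimated in its own fractional Sobolev norm, so that every integration by parts leaves commutators with fractional powers of $1-\Delta$ to be controlled. H\"ormander's original proof \cite{Ho67} gives better exponents, but it needs the Campbell--Hausdorff formula and a delicate smoothing along flows. Another proof without pseudodifferential operators \cite{BB15} is restricted to sublaplacians on Carnot groups. The three approaches are compared in \cite{Br20}.

We show in this paper that the induction over brackets can be done in $L^2$, with differential operators only. We replace $u$ by
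\[
v=(1-h^2\Delta)^{-1}(1+|x|^2)^{-N/2}u\;,\qquad 0<h\le1\;,
\]
and count powers of $h$ in place of fractional derivatives. Every vector field $A$ satisfies $\|Av\|=O(h^{-1})$, and the task is to improve this power when $A$ is a bracket. This shortens the argument of \cite{EH03} in three ways.
\begin{itemize}
\item No fractional power of $1-\Delta$ is ever commuted with a vector field. The Leibniz rule replaces the weighted commutator calculus (Lemma~\ref{lem:reg}).
\item The brackets with $X_0$, which take up most of the induction in \cite{EH03}, are no longer a separate case. One identity with three terms covers all brackets (Lemma~\ref{lem:bracket}).
\item The global estimate and the cusp each follow from one use of the same interpolation inequality. This replaces the decomposition into cubes, the generalized Heinz inequality, and the bound on fractional powers of accretive operators taken from \cite{HN04}.
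\end{itemize}
The only tools we take for granted in the proof of the estimate are Plancherel's theorem, the three lines theorem, and interpolation between the ordinary Sobolev spaces.

Several ideas in the proof are classical. The induction over brackets, with $\|Bv\|^2$ expanded as a scalar product, is Kohn's. Bounding $X_0$ by duality against the energy, as in \eqref{e:dual}, goes back to \cite{Ho67}. Lemma~\ref{lem:reg} is a commutator lemma in the style of Friedrichs \cite{Fr44}, and reading smoothness from the growth of a regularization is standard in interpolation theory \cite{BL76}. Our bookkeeping with a small parameter resembles that of the probabilistic proof in \cite{Ha11}. What we contribute is the decision to regularize before the induction starts, and the short argument that results. We have not found this argument in the literature.

\section{Setup and Notations}

\subsection{Notations}

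We write $\|\cdot\|$ and $\scal{\cdot,\cdot}$ for the norm and scalar product of $L^2(\R^n;\C)$, and $\Sch$ for the Schwartz space. Let $\Pol_0$ be the set of smooth functions all of whose derivatives (including that of order zero) grow at most polynomially. Let $\Pol_k$ be the set of differential operators of order at most $k$ with coefficients in $\Pol_0$. These operators preserve $\Sch$, and $[\Pol_1,\Pol_k]\subset\Pol_k$.

A \emph{vector field} is an operator $A=a_0+\sum_{j=1}^na_j\partial_j\in\Pol_1$ with $a_1,\dots,a_n$ real. As in \cite{EH03}, a term of order zero is allowed. We set $A(x)=(a_1(x),\dots,a_n(x))$. Note that $A+A^T\in\Pol_0$, and that the commutator of two vector fields is a vector field.

With $\Lambda=(1-\Delta)^{1/2}$ and $\wt=(1+|x|^2)^{1/2}$, the weighted Sobolev space $S^{\alpha,\beta}$ is defined by the norm
\[
\|u\|_{\alpha,\beta}=\|\Lambda^\alpha\wt^\beta u\|\;.
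\]
We need four standard facts about these norms, none of which involves $K$. Their short proofs are in Appendix~\ref{app}.

\begin{lemma}\label{lem:spaces}
The following hold for $z\in\Sch$, with constants depending only on $n$ and the indices.
\begin{itemize}
\item[a.] {\rm Multipliers:} If $k\ge|\alpha|$ is an integer, then $\|\phi z\|_{\alpha,0}\le C\|\phi\|_{C^k}\|z\|_{\alpha,0}$.
\item[b.] {\rm Resolvent:} If $|\gamma|\le2$ and $0<h\le1$, then $h^{|\gamma|}\|\partial^\gamma z\|_{0,\beta}\le C\|(1-h^2\Delta)z\|_{0,\beta}$.
\item[c.] {\rm Interpolation:} If $(\alpha,\beta)=(1-\tau)(\alpha_0,\beta_0)+\tau(\alpha_1,\beta_1)$ with $0<\tau<1$, then
\[
\|z\|_{\alpha,\beta}\le C\|z\|_{\alpha_0,\beta_0}^{1-\tau}\|z\|_{\alpha_1,\beta_1}^{\tau}\;.
\]
\item[d.] {\rm Compactness:} For $\delta>0$, the embedding of $S^{\delta,\delta}$ into $L^2$ is compact.
\end{itemize}
\end{lemma}

\subsection{Hypotheses}

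\begin{definition}\label{def:nondeg}
A finite family $\mathcal A$ of vector fields is \emph{non-degenerate} if, for some $C$ and $N_0$,
\[
|\xi|^2\le C(1+|x|^2)^{N_0}\sum_{A\in\mathcal A}|A(x)\cdot\xi|^2\qquad\text{for all }x,\xi\in\R^n\;.
\]
\end{definition}
Since $A(x)$ is real, the inequality then holds for $\xi\in\C^n$ as well. A \emph{bracket of rank $r$} is an operator $[\dots[X_{j_1},X_{j_2}],\dots,X_{j_r}]$ with $j_1,\dots,j_r\in\{0,\dots,m\}$. We consider three conditions on \eqref{e:K}.
\begin{itemize}
\item[$a$.] $X_0,\dots,X_m$ are vector fields and $f\in\Pol_0$.
\item[$b_0$.] For some $M$, the brackets of rank $1,\dots,M$ form a non-degenerate family.
\item[$b_1$.] For some $M$, the fields $X_1,\dots,X_m$ and the brackets of rank $2,\dots,M$ form a non-degenerate family.
\end{itemize}

\begin{definition}
We write $K\in\CK_0$ if $a$ and $b_0$ hold, and $K\in\CK_1$ if $a$ and $b_1$ hold.
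\end{definition}

Thus $\CK_1\subset\CK_0$. These classes contain those of \cite{EH03}, where one growth exponent is required to serve for all derivatives of the coefficients.

\section{Localized Bound}

In this section we prove the gain of regularity, localized by a decaying weight.

\begin{theorem}\label{theo:loc}
Let $K\in\CK_1$ and $s=4^{-M}$. There are $N,C>0$ such that
\begin{equation}\label{e:loc}
\|u\|_{s,-N}\le C\bigl(\|u\|+\|(K+iy)u\|\bigr)
\end{equation}
for all $u\in\Sch$ and $y\in\R$. For $K\in\CK_0$, the same holds with $C(1+|y|)$ in place of $C$.
\end{theorem}

We write $K_y=K+iy$ and first remove the terms of order zero. Set
\[
Y_0=\tfrac12(X_0-X_0^T)+iy\;,\qquad Y_i=\tfrac12(X_i-X_i^T)\;,\qquad L=Y_0-\sum_iY_i^2\;.
\]
Here and below, the index $i$ runs over $1,\dots,m$ and the index $j$ over $0,\dots,m$. Each $Y_j$ is antisymmetric and differs from $X_j$ by a function. If $X_i=Y_i+\phi_i$, then $X_i^TX_i=-Y_i^2+[\phi_i,Y_i]+\phi_i^2$. Hence $K_y=L+V$, with $V\in\Pol_0$ independent of $y$. We put
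\[
\|z\|_L=\|z\|+\|Lz\|\;.
\]
The operator $L$ has two basic properties. The first is the energy bound
\begin{equation}\label{e:energy}
\sum_i\|Y_iz\|^2=\Re\scal{Lz,z}\le\|z\|\,\|z\|_L\;.
\end{equation}
The second is that, for $P\in\Pol_k$,
\begin{equation}\label{e:comm}
[L,P]=Q_0+\sum_iQ_iY_i\;,\qquad\text{with $Q_j\in\Pol_k$ independent of $y$.}
\end{equation}
Indeed, one can take $Q_i=-2[Y_i,P]$ and $Q_0=[Y_0,P]-\sum_i[Y_i,[Y_i,P]]$.

\begin{notation}
Let $u\in\Sch$ and $y\in\R$ satisfy $\|u\|+\|K_yu\|\le1$. For $N>0$ and $0<h\le1$, we set
\[
g=\wt^{-N}u\;,\qquad D=1-h^2\Delta\;,\qquad v=D^{-1}g\in\Sch\;.
\]
We write $\Phi\lesssim h^a$ if, for every sufficiently large $N$, there is a $C$ such that $\Phi\le Ch^a$ for all such $u$, $y$ and $h$. The threshold for $N$ and the constant $C$ may depend on the fixed operators and weights that occur in $\Phi$. These are always chosen independently of $N$, $u$, $y$ and $h$.
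\end{notation}

The proof rests on two lemmas. The first says that a derivative of $v$ costs at most $h^{-1}$, even in the norm $\|\cdot\|_L$.

\begin{lemma}\label{lem:reg}
If $P\in\Pol_k$ with $k\le2$, then $\|Pv\|_L\lesssim h^{-k}$ and $\|PY_iv\|\lesssim h^{-k}$.
\end{lemma}

\begin{proof}
Call a function $z$ \emph{tame} if $\|z\|_{0,\beta}\lesssim1$ for every fixed $\beta$.

We first show that $g$, $Y_ig$ and $Lg$ are tame, by the usual Caccioppoli argument. Let $w=\wt^{-c}$, with $c\ge0$ so large that the functions $wV$ and $w_j=[Y_j,w]$ are bounded. Then $\|wLu\|\le C$, and the identity
\[
\Re\scal{wLu,wu}=\sum_i\Bigl(\|wY_iu\|^2+2\Re\scal{wY_iu,w_iu}\Bigr)-\scal{w_0u,wu}
\]
gives $\|wY_iu\|\le C$. By the Leibniz rule and \eqref{e:comm} for $\wt^{-N}$, each of $g$, $Y_ig$, $Lg$ is a linear combination of $wu$, $wY_1u,\dots,wY_mu$ and $wLu$. The coefficients are functions bounded by $C_N\wt^{c'-N}$, where $c'$ depends only on $K$. This proves the claim.

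Next, Lemma~\ref{lem:spaces}(b) gives the following rule:
\begin{equation}\label{e:rule}
\text{if $Dz$ is tame, then $h^kQz$ is tame for every $Q\in\Pol_k$ with $k\le2$.}
\end{equation}
Using \eqref{e:comm} for $\Delta$, we have
\begin{align*}
Dv&=g\;,\\
DY_iv&=Y_ig+h^2[Y_i,\Delta]v\;,\\
DLv&=Lg+h^2Q_0v+\sum_ih^2Q_iY_iv\;,
\end{align*}
where $[Y_i,\Delta]$ and the $Q_j$ lie in $\Pol_2$. Each right-hand side is tame, by \eqref{e:rule} applied to the lines above it. So $\|Pv\|$, $\|PY_iv\|$ and $\|PLv\|$ are all $\lesssim h^{-k}$, for every $P\in\Pol_k$. Since $LPv=PLv+[L,P]v$, formula \eqref{e:comm} now gives $\|LPv\|\lesssim h^{-k}$.
\end{proof}

The second lemma bounds a bracket. It uses only antisymmetry and \eqref{e:energy}.

\begin{lemma}\label{lem:bracket}
Let $A\in\Pol_1$ be antisymmetric, let $Y\in\{Y_0,\dots,Y_m\}$, and let $B=[Y,A]$. Then, for every $z\in\Sch$,
\begin{equation}\label{e:bracket}
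\|Bz\|^2\le4\|Bz\|_L\|Az\|_L^{1/2}\|Az\|^{1/2}+\|[Y,B]z\|\,\|Az\|+2\|z\|_L\|[A,B]z\|_L\;.
\end{equation}
\end{lemma}

\begin{proof}
For $z_1,z_2\in\Sch$, we have
\begin{equation}\label{e:dual}
|\scal{Yz_1,z_2}|\le2\|z_1\|_L\|z_2\|_L^{1/2}\|z_2\|^{1/2}\;.
\end{equation}
This follows from \eqref{e:energy} and the Cauchy--Schwarz inequality: directly if $Y=Y_i$, and after writing $\scal{Y_0z_1,z_2}=\scal{Lz_1,z_2}-\sum_i\scal{Y_iz_1,Y_iz_2}$ if $Y=Y_0$. Since $Y$, $A$ and $B$ are antisymmetric,
\begin{align*}
\|Bz\|^2&=-\scal{Az,YBz}+\scal{Yz,ABz}\\
&=-\scal{Az,YBz}-\scal{BYz,Az}+\scal{Yz,[A,B]z}\\
&=-2\Re\scal{YBz,Az}+\scal{[Y,B]z,Az}+\scal{Yz,[A,B]z}\;.
\end{align*}
Applying \eqref{e:dual} to the first and the last term gives \eqref{e:bracket}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:loc}]
By homogeneity, it suffices to show $\|g\|_{s,0}\lesssim1$. In the case $\CK_0$ we take $y=0$ throughout, which is enough because $\|Ku\|\le\|K_yu\|+|y|\,\|u\|$.

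We say that a vector field $A$ \emph{has gain} $\theta\in(0,1]$ if
\[
\|Av\|_{0,\beta}\lesssim h^{\theta-1}\qquad\text{for every fixed }\beta\;.
\]
It then has every smaller gain. By Lemma~\ref{lem:reg} with $k=0$, adding an element of $\Pol_0$ to $A$ does not affect this property. We will show that
\begin{equation}\label{e:claim}
\text{every member of the family in $b_1$ (respectively $b_0$) has gain $2s$.}
\end{equation}

Let us first see that this suffices. Definition~\ref{def:nondeg} with $\xi=\nabla v(x)$, integrated over $x$, turns \eqref{e:claim} into $h\|\nabla v\|\lesssim h^{2s}$. On the shell $1\le h|\xi|\le2$, we have $|\hat g|=(1+h^2|\xi|^2)|\hat v|\le5h|\xi|\,|\hat v|$. The function $g$ does not depend on $h$, so we may take $h=2^{-\ell}$ and obtain, for fixed large $N$,
\[
\int_{2^\ell\le|\xi|\le2^{\ell+1}}|\hat g(\xi)|^2\,d\xi\le C\,2^{-4s\ell}\;,\qquad\ell=0,1,2,\dots
\]
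We multiply by $2^{2s\ell}$ and sum. Together with $\|g\|\le1$, this gives $\|g\|_{s,0}\le C$.

We now prove \eqref{e:claim} by induction on the rank.

\medskip\noindent\textbf{The first step.}
By Lemma~\ref{lem:reg} with $k=0$, the fields $X_1,\dots,X_m$ have gain $1$. In the case $\CK_0$ we also need $X_0$. There $y=0$, so $P=\wt^{2\beta}Y_0$ is a fixed element of $\Pol_1$. By \eqref{e:dual} and Lemma~\ref{lem:reg},
\[
\|Y_0v\|_{0,\beta}^2=\scal{Y_0v,Pv}\le2\|v\|_L\|Pv\|_L\lesssim h^{-1}\;.
\]
Thus $X_0$ has gain $1/2$ in that case.

\medskip\noindent\textbf{The inductive step.}
Let $G$ be a vector field with gain $\theta$, and let $0\le j\le m$. We claim that $[X_j,G]$ has gain $\theta/4$. Fix $\beta$, let $A$ be the antisymmetric part of $\wt^\beta G$, and let $B=[Y_j,A]$. Then $\|Av\|\lesssim h^{\theta-1}$. The operators $A$, $B$, $[Y_j,B]$ and $[A,B]$ lie in $\Pol_1$ and do not depend on $y$. So Lemma~\ref{lem:reg} bounds all the other factors on the right of \eqref{e:bracket} for $z=v$, and
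\[
\|Bv\|^2\lesssim h^{-1}h^{-1/2}h^{(\theta-1)/2}+h^{-1}h^{\theta-1}+h^{-1}\le3h^{\theta/2-2}\;.
\]
Up to an element of $\Pol_0$, the operator $\wt^\beta[X_j,G]$ equals $B-[X_j,\wt^\beta]G$. Since $[X_j,\wt^\beta]\in\Pol_0$ and $G$ has gain $\theta$, we get $\|[X_j,G]v\|_{0,\beta}\lesssim h^{\theta/4-1}$, as claimed.

Up to sign, a non-zero bracket of rank $r\ge2$ arises from one of $X_1,\dots,X_m$ by $r-1$ such steps. Every member of the family therefore has gain $\frac12\,4^{1-M}=2s$. This proves \eqref{e:claim} and the theorem.
\end{proof}

\begin{remark}
The bound on cubes in \cite[Thm.~3.1]{EH03} is not needed below, but it follows at once. Let $u$ be supported in $x+[-1,1]^n$. Apply Lemma~\ref{lem:spaces}(a) to $\phi=\chi(\cdot-x)\wt^N$, where $\chi\in C_0^\infty$ equals $1$ on $[-1,1]^n$. Then \eqref{e:loc} gives $\|\Lambda^su\|\le R(\|u\|+\|K_yu\|)$ with $R=C(1+|x|^2)^{N/2}\ge1$. Hence
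\[
\|\Lambda^{s/2}u\|\le\|u\|^{1/2}\|\Lambda^su\|^{1/2}\le R\|u\|+\|K_yu\|\;.
\]
\end{remark}

\section{Global Estimate}

We now trade some of the regularity in \eqref{e:loc} for a growing weight. The result is the main theorem of Eckmann and Hairer \cite[Thm.~4.1]{EH03}.

\begin{theorem}\label{theo:glob}
Let $K\in\CK_0$ and $\eps>0$. There are $\delta,C>0$ such that
\begin{equation}\label{e:glob}
\|u\|_{\delta,\delta}\le C\bigl(\|u\|_{0,\eps}+\|(K+iy)u\|\bigr)\qquad\text{for all }u\in\Sch\;.
\end{equation}
The exponent $\delta$ does not depend on $y\in\R$. If $K\in\CK_1$, neither does $C$.
\end{theorem}

From now on, $K$ also denotes the closure in $L^2$ of the operator \eqref{e:K} defined on $\Sch$.

\begin{corollary}\label{cor:compact}
Let $K\in\CK_0$, and suppose that $\|u\|_{0,\eps}\le C(\|u\|+\|Ku\|)$ on $\Sch$ for some $\eps,C>0$. Then $(K-\lambda)^{-1}$ is compact for every $\lambda$ in the resolvent set.
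\end{corollary}

\begin{proof}[Proof of the Corollary]
By \eqref{e:glob}, the domain of $K$ with its graph norm embeds continuously into $S^{\delta,\delta}$. Now use Lemma~\ref{lem:spaces}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:glob}]
Take $s$ and $N$ from Theorem~\ref{theo:loc}, and set $\tau=\eps/(s+N+\eps)$ and $\delta=\tau s$. Then $(\delta,\delta)=(1-\tau)(0,\eps)+\tau(s,-N)$, so Lemma~\ref{lem:spaces}(c) gives
\[
\|u\|_{\delta,\delta}\le C\bigl(\|u\|_{0,\eps}+\|u\|_{s,-N}\bigr)\;.
\]
The result follows from \eqref{e:loc} and $\|u\|\le\|u\|_{0,\eps}$.
\end{proof}

\subsection{Cusp}

A second interpolation gives the spectral result of \cite[Sect.~4.1]{EH03}.

\begin{theorem}\label{theo:cusp}
Let $K\in\CK_1$ be m-accretive. Suppose that, for some $\eps,C>0$,
\begin{equation}\label{e:conf}
\|u\|_{0,\eps}\le C\bigl(\|u\|+\|K_yu\|\bigr)\qquad\text{for all }u\in\Sch,\ y\in\R\;.
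\end{equation}
Then there are $C',\nu>0$ such that the spectrum of $K$ lies in
\[
\{\lambda\in\C\;|\;\Re\lambda\ge0,\ |\Im\lambda|\le C'(1+\Re\lambda)^\nu\}\;.
\]
\end{theorem}

\begin{proof}
Let $u\in\Sch$ and $E=\|u\|+\|K_yu\|$. By \eqref{e:glob} and \eqref{e:conf}, we have $\|u\|_{\delta,\delta}\le CE$. Choose $k\ge2$ so that the coefficients of $\wt^{-k}K$ have finite $C^2$ norm. Lemma~\ref{lem:spaces}(a) with $\alpha=-2$ gives $\|Ku\|_{-k,-k}\le C\|u\|$. Since $iyu=K_yu-Ku$, we get $|y|\,\|u\|_{-k,-k}\le CE$. Lemma~\ref{lem:spaces}(c) with $\tau=\delta/(k+\delta)$ now yields
\[
|y|^\tau\|u\|\le C\|u\|_{\delta,\delta}^{1-\tau}\bigl(|y|\,\|u\|_{-k,-k}\bigr)^\tau\le C\bigl(\|u\|+\|K_yu\|\bigr)\;.
\]
The inequality between the outer terms extends to the domain of $K$. By m-accretivity and Corollary~\ref{cor:compact}, every point $\lambda$ of the spectrum is an eigenvalue with $\Re\lambda\ge0$. Taking for $u$ an eigenfunction and $y=-\Im\lambda$, we find $|\Im\lambda|^\tau\le C(1+\Re\lambda)$. This is the assertion, with $\nu=1/\tau$.
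\end{proof}

\begin{remark}
As in \cite{EH03}, the exponents are not sharp. For the kinetic Fokker--Planck operator with an at most quadratic potential one can take $\nu=2$; see \cite{ABL26} and the references there.
\end{remark}

\section{Examples}

Theorems~\ref{theo:glob} and~\ref{theo:cusp} apply to the models in \cite[Sect.~5]{EH03}, where their hypotheses are checked with the help of \cite{EH00}. For the chain of oscillators we have nothing to add. For the single anharmonic oscillator,
\[
K=\tfrac12(-\partial_p^2+p^2-1)+X_0\;,\qquad X_0=(aq+\kappa q^3)\partial_p-ap\,\partial_q\;,\qquad a>0,\ \kappa\ge0\;,
\]
the bound \eqref{e:conf} also has a short direct proof.

Here $K\in\CK_1$, because $[\partial_p,X_0]=-a\partial_q$. Let $E=\|u\|+\|K_yu\|$. The real part of $\scal{K_yu,u}$ gives $\|\partial_pu\|^2+\|pu\|^2\le E^2$. The function $\psi=\arctan p\,\arctan q$ is bounded, and so is $\partial_p\psi$. Expressing $X_0+iy$ through $K_y$ and integrating by parts once in $p$, we get
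\[
\scal{(X_0\psi)u,u}=-2\Re\scal{(X_0+iy)u,\psi u}\le CE^2\;.
\]
On the other hand, for some $c>0$,
\[
X_0\psi\ge\frac{c|q|}{1+p^2}-C(1+|p|)\ge c|q|^{1/2}-C'(1+p^2)\;.
\]
This proves \eqref{e:conf} with $\eps=1/4$.

\appendix
\section{Proof of Lemma~\ref{lem:spaces}}\label{app}

\noindent\textbf{Point \textit{a}.}
For $\alpha=k$ this is the Leibniz rule. The case $\alpha=-k$ follows by duality, and the intermediate cases by interpolation between $H^{-k}$ and $H^k$ \cite[Chap.~6]{BL76}.

\medskip\noindent\textbf{Point \textit{b}.}
The function $\phi(\xi)=\xi^\gamma/(1+|\xi|^2)$ is bounded together with all its derivatives. The same then holds for $\phi(h\xi)$, uniformly in $h\le1$. Since $\|z\|_{0,\beta}=\|\hat z\|_{\beta,0}$, the claim is point~$a$ in Fourier space.

\medskip\noindent\textbf{Point \textit{c}.}
Consider the entire $L^2$-valued function
\[
F(\zeta)=e^{\zeta^2}\Lambda^{(1-\zeta)\alpha_0+\zeta\alpha_1}\,\wt^{(1-\zeta)\beta_0+\zeta\beta_1}z\;.
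\]
For real $t$, the operator $\Lambda^{it}$ is unitary and $\|\wt^{it}\|_{C^k}\le C(1+|t|)^k$. The factor $e^{\zeta^2}$ absorbs this polynomial growth. By point~$a$, the function $F$ is therefore bounded on the strip $0\le\Re\zeta\le1$, with $\|F(it)\|\le C\|z\|_{\alpha_0,\beta_0}$ and $\|F(1+it)\|\le C\|z\|_{\alpha_1,\beta_1}$. The three lines theorem at $\zeta=\tau$ gives the claim.

\medskip\noindent\textbf{Point \textit{d}.}
We must show that $\wt^{-\delta}\Lambda^{-\delta}$ is compact on $L^2$. Cutting off its two factors to $|x|\le R$ and $|\xi|\le R$ gives a Hilbert--Schmidt operator, and changes it by at most $2R^{-\delta}$ in norm.\qed

\end{document}
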